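# Efficient estimation with crossed random effects for arbitrary aspect ratios and sparse tables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Poisson, Gamma and logistic regression with crossed Gaussian random effects on an $m\times n$ table whose cells are observed independently with probability $\pi$. Assuming only $\pi\min(m,n)\to\infty$, we prove that the model is locally asymptotically normal and that the global maximum likelihood estimator is asymptotically normal and efficient. We also prove that the Gaussian variational estimator is efficient when $\max(m,n)\le\{\pi\min(m,n)\}^{2-\epsilon}$. Its asymptotic variances for the regression coefficients are strictly smaller than those of the composite variational estimator of Xu, Reid and Kong.

## 1. Previous results and what is new

Xu, Reid and Kong [1] study a completely observed $m\times n$ table of Poisson or Gamma responses. They prove consistency and asymptotic normality for a Gaussian variational approximation to a row–column composite likelihood. Their preprint takes $m$ and $n$ of the same order, and the journal version allows $\log m/\log n\to\delta\in(1/2,2)$. The preprint leaves the logistic model open and notes that no asymptotic variance is known for the Gaussian variational approximation (GVA) to the full likelihood.

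The closest other results are these.

- For the exact maximum likelihood estimator (MLE) with crossed effects, Jiang proved consistency [2] and then asymptotic normality [3], using a second-order Laplace approximation. As I recall its hypotheses, which I have not been able to recheck, [3] treats complete tables with $m$ and $n$ of comparable size.
- Unrestricted relative growth is known for *linear* crossed models (Lyu, Sisson and Welsh [4]) and for generalized linear models with *independent clusters* (Gao, Mo and Lyu [5]).
- Hall, Pham, Wand and Wang [6] prove asymptotic normality of the GVA for Poisson models with independent clusters.
- For sparse crossed probit models, Bellio, Ghosh, Owen and Varin [7] prove consistency of a composite likelihood estimator. They describe rates of convergence as a main open question.

This paper proves the following for the Poisson, Gamma and logistic models.

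1. **No restriction on relative growth, and sparse sampling.** The global MLE is asymptotically normal whenever the expected number of observations in each row and column diverges, however slowly. For example, $m$ may be exponential in $n$, or an $n\times n$ table may contain only $n\log\log n$ observations. The same holds for an estimator that is the mean of an explicit log-concave density.
2. **The efficiency bound.** We prove local asymptotic normality under the same condition. Both estimators attain the resulting bound.
3. **An efficient variational estimator.** The GVA attains the bound throughout the range of the journal version of [1], and also for a range of sparse designs. The variances obtained in [1] can exceed the bound by an arbitrarily large factor.

The analysis of the exact likelihood uses convexity inequalities in place of Laplace expansions.

## 2. Model and theorems

By symmetry take $m\ge n$. Let $\pi\in(0,1]$ vary with $(m,n)$, and put
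$$d=\pi n,\qquad D=\pi m,\qquad N=\pi mn .$$
The variables $U_i\sim N(0,\sigma_u^2)$, $V_j\sim N(0,\sigma_v^2)$, $Z_{ij}\sim\text{Bernoulli}(\pi)$ and $X_{ij}\in\mathbb R^p$ are all independent. The $X_{ij}$ have a common fixed law with nonsingular covariance and $\mathbb Ee^{t|X|}<\infty$ for all $t$. Given these variables, the $Y_{ij}$ are independent with density $f(y\mid\eta_{ij})$, where
$$\eta_{ij}=\mu+X_{ij}\cdot\beta+U_i+V_j .$$
The data $\mathcal D$ consist of all $Z_{ij}$ and the pairs $(X_{ij},Y_{ij})$ with $Z_{ij}=1$. Write $s=\partial_\eta\log f$, $w=-\partial_\eta s$ and $w'=\partial_\eta w$.

| Family | $\log f$, up to a function of $y$ | $w$ |
|---|---|---|
| Poisson | $y\eta-e^\eta$ | $e^\eta$ |
| Gamma, known shape $\alpha$ | $-\alpha\eta-\alpha ye^{-\eta}$ | $\alpha ye^{-\eta}$ |
| Logistic | $y\eta-\log(1+e^\eta)$ | $e^\eta/(1+e^\eta)^2$ |

In each case $w>0$, $|w'|\le w$, $|w''|\le w$, $\mathbb E[s\mid\eta]=0$ and $\mathbb E[s^2\mid\eta]=\mathbb E[w\mid\eta]$. Each conditional moment of $Y$, $s$ and $w$ is bounded by $Ce^{C|\eta|}$.

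Put $\lambda_u=\sigma_u^{-2}$ and $\lambda_v=\sigma_v^{-2}$. The parameter $\theta=(\mu,\beta,\lambda_u,\lambda_v)$ ranges over
$$\Theta=\mathbb R\times\mathcal B\times[\lambda_-,\lambda_+]^2,$$
where $\mathcal B$ is compact and convex and $\lambda_->0$. The true value $\theta_0$ is fixed and interior. Unless stated otherwise, probabilities, $\sigma_u^2$, $\sigma_v^2$, $\eta_{ij}$, $s_{ij}$ and $w_{ij}$ refer to the truth. Cell subscripts are often dropped, and an unmarked sum runs over all cells. A bar over a vector denotes its average, and $\Pi a=a-\bar a\mathbf 1$.

Up to a constant factor, the likelihood is $L(\theta)=\int e^{-\Phi(\theta,u,v)}\,du\,dv$, where
$$\Phi=-\sum Z_{ij}\log f(Y_{ij}\mid\mu+X_{ij}\cdot\beta+u_i+v_j)+\frac{\lambda_u|u|^2-m\log\lambda_u}{2}+\frac{\lambda_v|v|^2-n\log\lambda_v}{2}.$$

The information for $\beta$ involves a weighted two-way residual of $X$, as in the fixed-effects theory of Fernández-Val and Weidner [8].

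**Lemma 1.** There are smooth $A,B:\mathbb R\to\mathbb R^p$, with $A,B,A',B'$ of at most exponential growth, such that $\tilde X=X-A(U)-B(V)$ satisfies
$$\mathbb E[w\tilde X\mid U]=\mathbb E[w\tilde X\mid V]=0,\qquad \mathbb E[sw\tilde X\mid U,V]=0,\tag{1}$$
$$\mathbb E[w'\tilde X\mid U]=A'(U)\,\mathbb E[w\mid U],\qquad \mathbb E[w'\tilde X\mid V]=B'(V)\,\mathbb E[w\mid V].\tag{2}$$
The matrix $J=\mathbb E[w\tilde X\tilde X^T]$ is positive definite.

*Proof.* For Poisson take $A=\mathbb E[Xe^{X\cdot\beta_0}]/\mathbb Ee^{X\cdot\beta_0}$ and $B=0$. For Gamma take $A=\mathbb EX$ and $B=0$; here $(s,w)$ is independent of $(X,U,V)$. In both cases $w'=\pm w$, and (1) and (2) follow.

In the logistic case, project each coordinate of $X$ in $L^2(w\,d\mathbb P)$ onto the closure of the bounded additive functions of $(U,V)$. We have $\mathbb E[w\mid U,V]\ge ce^{-|U|-|V|}$, and additive functions form a closed subspace of $L^2$ of a finite product measure. So the projection is $A(U)+B(V)$ with $\mathbb Ee^{-|U|}|A(U)|^2+\mathbb Ee^{-|V|}|B(V)|^2<\infty$. By Cauchy–Schwarz, $A(U)$ and $B(V)$ are integrable.

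Orthogonality gives the first part of (1), that is,
$$A(u)=\mathbb E[w\,(X-B(V))\mid U=u]\big/\mathbb E[w\mid U=u],$$
and similarly for $B$. All derivatives of $w$ are bounded and the denominator is at least $ce^{-|u|}$. This gives smoothness and the growth bounds, and differentiation gives (2). The last part of (1) holds because $w$ does not depend on $Y$.

Finally, if $\gamma\cdot\tilde X=0$ almost surely, then $\gamma\cdot X$ is both a function of $(U,V)$ and independent of it. It is therefore constant, so $\gamma=0$. ∎

Put $\tau^2=\sigma_u^2/m+\sigma_v^2/n$ and $I=\operatorname{diag}(1,J,\tfrac12,\tfrac12)$. Define $S=(S_0,S_\beta,S_u,S_v)$ by
$$S_0=\frac{\bar U+\bar V}{\tau},\quad S_\beta=\frac{\sum Z\tilde Xs}{\sqrt N},\quad S_u=\frac{\sum_i(U_i^2/\sigma_u^2-1)}{2\sqrt m},\quad S_v=\frac{\sum_j(V_j^2/\sigma_v^2-1)}{2\sqrt n}.$$
For $h=(h_0,h_\beta,h_u,h_v)$ let
$$\theta_h=\big(\mu_0+\tau h_0,\ \beta_0+h_\beta/\sqrt N,\ \lambda_{u0}(1-h_u/\sqrt m),\ \lambda_{v0}(1-h_v/\sqrt n)\big).$$
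Call an estimator *efficient* if it equals $\theta_{\hat h}$ with $\hat h=I^{-1}S+o_p(1)$. Equivalently,
$$\begin{aligned}\hat\mu-\mu_0&=\bar U+\bar V+o_p(\tau),&\hat\beta-\beta_0&=N^{-1/2}\{J^{-1}S_\beta+o_p(1)\},\\ \hat\sigma_u^2&=|U|^2/m+o_p(m^{-1/2}),&\hat\sigma_v^2&=|V|^2/n+o_p(n^{-1/2}).\end{aligned}\tag{3}$$

For constants $K$ and $M$ define the convex sets
$$\Theta_M=\Theta\cap\{|\mu|\le M\},\qquad \mathcal G_K=\Big\{(u,v):\sum_iu_i^4\le Km,\ \sum_jv_j^4\le Kn\Big\},$$
$$\mathcal K=\mathcal G_K\cap\{|\bar u|\le n^{-1/4},\ |\bar v|\le n^{-1/4}\}.$$

**Theorem 1.** Suppose that $d\to\infty$.

(a) We have $S\Rightarrow N(0,I)$ and $S-\mathbb E[S\mid\mathcal D]\to0$ in $L^2$. For every fixed $h$,
$$\log\frac{L(\theta_h)}{L(\theta_0)}=h\cdot S-\tfrac12h^TIh+o_p(1).$$

(b) With probability tending to one, $L$ attains its maximum on $\Theta$. Any global maximizer $\hat\theta$ is efficient, and $2\log\{L(\hat\theta)/L(\theta_0)\}\Rightarrow\chi^2_{p+3}$.

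(c) Fix $M>|\mu_0|$ and $K>3/\lambda_-^2$. With probability tending to one, the density proportional to $e^{-\Phi}$ on $\Theta_M\times\mathcal K$ is log-concave jointly in $(\theta,u,v)$. The mean of $\theta$ under this density is efficient.

Log-concave densities are a class for which polynomial-time samplers are available [9]. I make no claim about the practical speed of the estimator in (c).

The GVA estimator maximizes the variational lower bound on $\log L(\theta)$ over $\theta\in\Theta$ and over Gaussian laws for $(u,v)$ with independent coordinates, as in [1, §2]. For Poisson and Gamma responses this bound has a closed form.

**Theorem 2.** Suppose that $d\to\infty$ and $m\le d^{2-\epsilon}$ for some $\epsilon>0$. Then the GVA estimator exists with probability tending to one and is efficient.

### Consequences

For any efficient estimator,
$$\Big(\frac{\hat\mu-\mu_0}{\tau},\ \sqrt N(\hat\beta-\beta_0),\ \sqrt m(\hat\sigma_u^2-\sigma_u^2),\ \sqrt n(\hat\sigma_v^2-\sigma_v^2)\Big)\Rightarrow N\big(0,\operatorname{diag}(1,J^{-1},2\sigma_u^4,2\sigma_v^4)\big).$$
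By Theorem 1(a) and Le Cam's third lemma, such an estimator is regular. By Hájek's convolution theorem, no regular estimator has a smaller limiting covariance [10, Ch. 6–8].

For $p=\pi=1$, compare with the variances in Theorem 2 of the preprint [1].

- **Intercept.** Their variance equals $\tau^2+\psi(\sigma_u^2)/(4m)+\psi(\sigma_v^2)/(4n)$, where $\psi(t)=e^t-1-t-t^2/2>0$.
- **Poisson slope.** Their normalized variance is $J^{-1}$ plus a positive term that does not depend on $\mu_0$, whereas $J^{-1}$ is proportional to $e^{-\mu_0}$.
- **Gamma slope**, with $\operatorname{Var}X=1$. Their normalized variance is $J^{-1}\{1+(\alpha+1)(e^{\sigma_u^2}+e^{\sigma_v^2}-2)/4\}$, where $J=\alpha$.

The condition $d\to\infty$ is necessary for (3). If $n\to\infty$ with $d$ bounded, a positive fraction of the rows is empty. Their effects are independent of the data and of the other effects, and they contribute fluctuations of order $m^{-1/2}$ to $|U|^2/m$. So no estimator satisfies (3). I do not claim that the additional condition in Theorem 2 is necessary.

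### Tools

Besides the Chernoff, Rosenthal and Gaussian concentration inequalities, we use four published results.

- **Brascamp–Lieb** [11]. Under a density $e^{-\varphi}$ with $H=\nabla^2\varphi$ positive definite, $\operatorname{Var}F\le\mathbb E[\nabla F^TH^{-1}\nabla F]$ for square-integrable $C^1$ functions $F$.
- **Prékopa** [12]. Marginals of log-concave functions are log-concave.
- **Convexity lemma** [13]. If random concave functions on $\mathbb R^k$ converge pointwise in probability to a finite deterministic function, the convergence is uniform on compact sets, in probability.
- **Matrix Chernoff** [14]. Let $W$ be a sum of independent positive semidefinite $k\times k$ matrices of norm at most $R$, with $\lambda_{\min}(\mathbb EW)\ge t$. Then $\mathbb P\{\lambda_{\min}(W)\le t/2\}\le ke^{-t/(8R)}$.

We also use the following law of large numbers. For square-integrable $F_{ij}=F(U_i,V_j,X_{ij},Y_{ij})$, the average $N^{-1}\sum ZF$ tends to $\mathbb EF$ in probability, since its variance is $O(1/N+1/n)$.

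## 3. A rigidity lemma

For $g\in\mathbb R^k$ put $\|g\|_*=(k\sum_lg_l^4)^{1/4}$, so that $|g|\le\|g\|_*$. Given $(\theta,u,v)$, define a quadratic form in $(\nu,\gamma,a,b)\in\mathbb R\times\mathbb R^p\times\mathbb R^m\times\mathbb R^n$ by
$$Q=\sum Z_{ij}\,w(Y_{ij},\mu+X_{ij}\cdot\beta+u_i+v_j)\,(\nu+X_{ij}\cdot\gamma+a_i+b_j)^2+|a|^2+|b|^2 .$$
A sparse design may have empty rows, so it need not have a spectral gap. The next lemma is a substitute.

**Lemma 2.** Fix $K,M,\varepsilon>0$ and let $d\to\infty$. With probability tending to one, the following hold simultaneously for all $\theta\in\Theta_M$, $(u,v)\in\mathcal G_K$, $(\nu,\gamma,a,b)$, $g^u\in\mathbb R^m$ and $g^v\in\mathbb R^n$:
$$|g^u\cdot\Pi a|\le\varepsilon\|g^u\|_*\sqrt Q,\qquad |g^v\cdot\Pi b|\le\varepsilon\|g^v\|_*\sqrt Q,$$
and, if $\nu=0$ and $\gamma=0$, then $\sqrt n\,|\bar a+\bar b|\le\varepsilon\sqrt Q$.

*Proof.* Choose $p+1$ affinely independent points in the support of $X$. Take open balls $O_0,\dots,O_p$ around them, so small that for every $\gamma$ there are $k,l$ with
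$$\inf_{x\in O_k}x\cdot\gamma\ge\sup_{x\in O_l}x\cdot\gamma.\tag{4}$$

Fix $\kappa\in(0,1/4)$. We claim that, with probability tending to one, every subtable with at least $\kappa m/2$ rows and $\kappa n/2$ columns contains, for each $k$, at least $c_\kappa N$ observed cells with $X_{ij}\in O_k$ and $Y_{ij}>1/2$.

For large $R$, with probability tending to one, at most $\kappa m/4$ of the $|U_i|$ and $\kappa n/4$ of the $|V_j|$ exceed $R$. Given such $(U,V)$, each count is a sum of independent indicators with mean at least $2c_\kappa N$, for some $c_\kappa>0$. The claim then fails with probability at most $(p+1)2^{m+n}e^{-c_\kappa N/4}$. This tends to zero because $N=md$.

Work on this event. Let $a^+$ and $a^-$ be the $\lceil\kappa m\rceil$-th largest and smallest entries of $a$, and define $b^\pm$ likewise. Consider the subtable where $a_i\ge a^+$ and $b_j\ge b^+$. Delete the rows and columns where $|u_i|$ or $|v_j|$ exceeds $(2K/\kappa)^{1/4}$. At least $\kappa m/2$ rows and $\kappa n/2$ columns remain. On the cells counted by the claim, the weight in $Q$ is bounded below by a positive constant. Hence, with $\rho=C_\kappa\sqrt{Q/N}$,
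$$\nu+\inf_{O_k}x\cdot\gamma+a^++b^+\le\rho,\qquad \nu+\sup_{O_l}x\cdot\gamma+a^-+b^-\ge-\rho,\tag{5}$$
where the second inequality uses the subtable of smallest entries. By (4), $(a^+-a^-)+(b^+-b^-)\le2\rho$.

Let $a^0$ and $b^0$ be medians of $a$ and $b$. Since $|a^0|\le\sqrt{2/m}\,|a|$, we have $|a-a^0\mathbf 1|\le3\sqrt Q$. At most $2\kappa m$ entries of $a$ lie outside $[a^-,a^+]$. Therefore, for large $d$,
$$\|a-a^0\mathbf 1\|_1\le2\rho m+3\sqrt{2\kappa mQ}\le6\sqrt{\kappa mQ}.$$
Likewise $\|b-b^0\mathbf 1\|_1\le6\sqrt{\kappa nQ}$. Now $\|\Pi a\|_1\le2\|a-a^0\mathbf 1\|_1$, so Hölder's inequality gives
$$|g^u\cdot\Pi a|\le\|g^u\|_4\|\Pi a\|_1^{1/2}|\Pi a|^{1/2}\le(12\sqrt\kappa)^{1/2}\|g^u\|_*\sqrt Q,$$
and the same holds for $b$. If $\nu=0$ and $\gamma=0$, then (5) gives $|a^0+b^0|\le\rho$. Thus $\sqrt n|\bar a+\bar b|\le\sqrt n\rho+12\sqrt{\kappa Q}$. Choosing $\kappa$ small completes the proof. ∎

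## 4. Proof of Theorem 1(a)

We compare the observed likelihood with a complete-data likelihood, in the spirit of Le Cam and Yang [15].

**Step 1: normality of $S$.** The variable $S_0$ is standard normal and independent of $(\Pi U,\Pi V)$. Up to $o_p(1)$, $S_u$ and $S_v$ are functions of $\Pi U$ and $\Pi V$ respectively, and each tends to $N(0,1/2)$.

Given $(U,V)$, $S_\beta$ is a sum of independent centred terms. Its conditional covariance tends to $J$ in probability, and the sum of the conditional fourth moments has expectation $O(1/N)$. The conditional Lyapunov theorem gives $S\Rightarrow N(0,I)$.

**Step 2: the data determine $S$.** Regard a coordinate of $S$ as a function of $(U,V)$ with the data fixed, and let $g=(g^u,g^v)$ be its gradient. We claim that
$$\mathbb E\|g^u\|_*^4+\mathbb E\|g^v\|_*^4+\mathbb E\Big(\sum_ig_i^u-\sum_jg_j^v\Big)^2=O(1).\tag{6}$$
For $S_u$ and $S_v$ this is immediate. For $S_0$ we have $g_i^u=1/(m\tau)$ and $g_j^v=1/(n\tau)$, so the norms are bounded and the two sums agree. For $S_\beta$,
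$$g_i^u=-N^{-1/2}\sum_jZ_{ij}\{w_{ij}\tilde X_{ij}+A'(U_i)s_{ij}\}.$$
Given $U_i$, the summands are independent, and they are centred by (1). So $\mathbb E|g_i^u|^4\le Cd^2/N^2=C/m^2$, and similarly $\mathbb E|g_j^v|^4\le C/n^2$. The difference of the two sums is $-N^{-1/2}\sum Z\{A'(U_i)-B'(V_j)\}s$, which has bounded second moment. This proves (6).

The posterior of $(U,V)$ is proportional to $e^{-\Phi(\theta_0,\cdot)}$. The Hessian $H$ of $\Phi(\theta_0,\cdot)$, as a quadratic form in $(a,b)$, is at least $cQ$ with $\nu=0$ and $\gamma=0$. By Brascamp–Lieb, the expected posterior variance of our coordinate of $S$ is at most $\mathbb E[g^TH^{-1}g]$, evaluated at the true $(U,V)$.

Write
$$g\cdot(a,b)=g^u\cdot\Pi a+g^v\cdot\Pi b+(\bar a+\bar b)\sum_jg_j^v+\bar a\Big(\sum_ig_i^u-\sum_jg_j^v\Big).$$
For large $K$, $(U,V)\in\mathcal G_K$ with probability tending to one. Since $g^TH^{-1}g=\sup_x(g\cdot x)^2/x^THx$ and $|\bar a|\le\sqrt{Q/m}$, Lemma 2 gives
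$$g^TH^{-1}g\le C\varepsilon^2(\|g^u\|_*^2+\|g^v\|_*^2)+\frac Cm\Big(\sum_ig_i^u-\sum_jg_j^v\Big)^2$$
with probability tending to one. On the exceptional event use $g^TH^{-1}g\le C|g|^2$ and Cauchy–Schwarz. By (6), and because $\varepsilon$ is arbitrary, $\mathbb E|S-\mathbb E[S\mid\mathcal D]|^2\to0$.

**Step 3: the likelihood ratio.** Multiply $A$ and $B$ by a smooth, compactly supported cutoff with values in $[0,1]$ that equals one on $[-R,R]$. Call the results $A_R$ and $B_R$, and put $\tilde X^R=X-A_R(U)-B_R(V)$. In the integral $L(\theta_h)$ substitute
$$u_i\mapsto t_u(u_i)=u_i-\frac{h_0\sigma_u^2}{m\tau}-\frac{h_\beta\cdot A_R(u_i)}{\sqrt N},\qquad v_j\mapsto t_v(v_j)=v_j-\frac{h_0\sigma_v^2}{n\tau}-\frac{h_\beta\cdot B_R(v_j)}{\sqrt N}.$$
These maps are diffeomorphisms for large $N$. The two constant shifts add up to $\tau h_0$, so $L(\theta_h)/L(\theta_0)=\mathbb E[\Lambda\mid\mathcal D]$ with
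$$\Lambda=\prod_{Z_{ij}=1}\frac{f(Y_{ij}\mid\eta_{ij}+h_\beta\cdot\tilde X^R_{ij}/\sqrt N)}{f(Y_{ij}\mid\eta_{ij})}\ \prod_i\frac{\phi_{u,h}(t_u(U_i))\,t_u'(U_i)}{\phi_{u,0}(U_i)}\ \prod_j\frac{\phi_{v,h}(t_v(V_j))\,t_v'(V_j)}{\phi_{v,0}(V_j)}.$$
Here $\phi_{u,h}$ and $\phi_{v,h}$ are the densities of the effects under $\theta_h$. In particular $\mathbb E\Lambda=1$.

Expand the three logarithms to second order. The first is
$$N^{-1/2}\sum Z(h_\beta\cdot\tilde X^R)s-\tfrac12\mathbb E[w(h_\beta\cdot\tilde X^R)^2]+o_p(1).$$
The second is
$$\frac{h_0\bar U}{\tau}-\frac{h_0^2\sigma_u^2}{2m\tau^2}+h_uS_u-\frac{h_u^2}4+o_p(1).$$
Indeed, its first-order term in $A_R$ is $N^{-1/2}h_\beta\cdot\sum_i\{U_iA_R(U_i)/\sigma_u^2-A_R'(U_i)\}$. This is centred, by Gaussian integration by parts, and so is $O_p(d^{-1/2})$. The higher-order terms involving $A_R$ are also $O_p(d^{-1/2})$. The third logarithm is analogous.

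As $R\to\infty$ we have $\mathbb E[w|\tilde X^R-\tilde X|^2]\to0$. Letting $R$ grow slowly enough therefore gives
$$\log\Lambda=h\cdot S-\tfrac12h^TIh+o_p(1).$$
Thus $\Lambda$ converges in law to a positive variable of mean one. Since $\mathbb E\Lambda=1$, the sequence $\Lambda$ is uniformly integrable.

By Step 2, $\Lambda-W\to0$ in probability, where $W=\exp(h\cdot\mathbb E[S\mid\mathcal D]-\frac12h^TIh)$ is $\mathcal D$-measurable. For every $k$,
$$\limsup\mathbb E\big|\mathbb E[\Lambda\mid\mathcal D]-\Lambda\big|\le2\limsup\mathbb E|\Lambda-\min(W,k)|\le2\limsup\mathbb E(\Lambda-k)_+ .$$
Letting $k\to\infty$ gives $L(\theta_h)/L(\theta_0)=\Lambda+o_p(1)$, which proves (a). ∎

## 5. Proof of Theorem 1(c) and (b)

### 5.1 Joint convexity and part (c)

On $\Theta_M\times\mathcal K$, differentiate $\Phi$ twice in the direction $(\nu,\gamma,l_u,l_v,a,b)$. The result is at least
$$\min(1,\lambda_-)Q+\Big(2l_u\,u\cdot a+\frac{ml_u^2}{2\lambda_u^2}\Big)+\Big(2l_v\,v\cdot b+\frac{nl_v^2}{2\lambda_v^2}\Big).$$
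Minimizing over $l_u$ and $l_v$ bounds this below by
$$\min(1,\lambda_-)Q-2\lambda_+^2\Big\{\frac{(u\cdot a)^2}m+\frac{(v\cdot b)^2}n\Big\}.$$
By Lemma 2,
$$|u\cdot a|/\sqrt m\le|u\cdot\Pi a|/\sqrt m+|\bar u||a|\le(\varepsilon K^{1/4}+n^{-1/4})\sqrt Q,$$
and similarly for $v\cdot b$. Taking $\varepsilon$ small shows that $\Phi$ is convex on $\Theta_M\times\mathcal K$ with probability tending to one.

Let $L^*(\theta)=\int_{\mathcal K}e^{-\Phi}\,du\,dv$ and $\ell^*(h)=\log\{L^*(\theta_h)/L(\theta_0)\}$. By Prékopa's theorem, $\ell^*$ is then concave on the convex set $\{h:\theta_h\in\Theta_M\}$. This set eventually contains any given compact set. For fixed $h$,
$$\mathbb E\,\frac{L(\theta_h)-L^*(\theta_h)}{L(\theta_0)}=\mathbb P_{\theta_h}\{(U,V)\notin\mathcal K\}\to0 .$$
Hence $\ell^*(h)-h\cdot S\to-\frac12h^TIh$ in probability. By the convexity lemma the convergence is uniform on compact sets.

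Put $h^*=I^{-1}S$. Uniformly on balls of fixed radius around $h^*$,
$$\ell^*(h)-\ell^*(h^*)=-\tfrac12(h-h^*)^TI(h-h^*)+o_p(1).\tag{7}$$
Concavity then gives, for each fixed $r>0$ and with probability tending to one,
$$\ell^*(h)-\ell^*(h^*)\le-cr|h-h^*|\qquad\text{whenever }|h-h^*|\ge r.\tag{8}$$
By (7) and (8), the density proportional to $e^{\ell^*}$ has mean $h^*+o_p(1)$. Since $\theta_h$ is affine in $h$, this proves (c). ∎

### 5.2 Atypical effects contribute nothing, uniformly in $\theta$

For a constant $K_1$, let $\mathcal A_\mu(M)$ be the set of $(u,v)$ satisfying at least one of
$$\sum_iu_i^4>K_1m,\qquad\sum_j(v_j-\bar v)^4>K_1n,\qquad|\mu+\bar v|>M .$$

**Lemma 3.** There are constants $K_1$ and $M_1$ such that
$$\sup_{\theta\in\Theta}\int_{\mathcal A_\mu(M_1+1)}e^{-\Phi(\theta,u,v)}\,du\,dv=o_p(L(\theta_0)).$$

*Proof.* We construct a $\mathcal D$-measurable event $E$ with $\mathbb P_{\theta_0}(E)\to1$ such that, for every $r$,
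$$\mathbb P_\theta\{E,\ (U,V)\in\mathcal A_\mu(M_1)\}\le C_rm^{-r}e^{-c|\mu|}\qquad(\theta\in\Theta).\tag{9}$$
Call a probability *negligible* if it is $O(m^{-r})$ for every $r$, uniformly in $\theta$.

**Locating the columns when $n<\log^3m$.** In this case $D\ge m/n\ge\sqrt m$ eventually. Let $F(\eta)=\mathbb E[Y\mid\eta]$, which is $e^\eta$ or $e^\eta/(1+e^\eta)$. Put
$$t_j=\mu+V_j,\qquad\hat t_j=F^{-1}\Big(D^{-1}\sum_iZ_{ij}Y_{ij}\Big),\qquad T=(\log m)^{4/5},$$
with $\hat t_j=\pm\infty$ outside the range of $F$.

The ratio $F(t+z)/F(t)$ lies between $e^{-|z|}$ and $e^{|z|}$. In the logistic case the same is true for $1-F$. So there is a constant $C_0$, uniform in $\theta$, such that
$$F(t_j-C_0)\le\mathbb E_\theta[Y_{ij}\mid V_j]\le F(t_j+C_0).$$
Given $V_j$, the terms $Z_{ij}Y_{ij}$ are independent over $i$. If $|t_j|\le T$, Rosenthal's inequality bounds the $r$-th absolute central moment of $D^{-1}\sum_iZ_{ij}Y_{ij}$ by $C_rD^{-r/2}e^{C_rT}$. Also $F'\ge ce^{-T}$ within distance $C_0+1$ of $t_j$, and $e^T=m^{o(1)}$. Thus, outside an event of negligible probability, for all $j$,
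$$|t_j|\le T\ \Longrightarrow\ |\hat t_j-t_j|\le C_0+1,\qquad |t_j|>T\ \Longrightarrow\ |\hat t_j|\ge T-C_0-1.\tag{10}$$
The second implication follows from the first at $t_j=\pm T$, because $Y$ is stochastically increasing in $\eta$.

**The event $E$.** Require the following.

(i) $|X_{ij}|\le m$ and $Y_{ij}\le m$ on all observed cells.

(ii) At least $c_0N$ observed responses exceed $1/2$, and at least $c_0N$ do not.

(iii) If $n<\log^3m$, then $\sum_j\hat t_j^4\le K_0n$.

For small $c_0$ and large $K_0$ we have $\mathbb P_{\theta_0}(E)\to1$. This follows from moment bounds, the law of large numbers and (10), noting that $T^4/n\to\infty$ when $n<\log^3m$.

**Proof of (9).** The maps $u\mapsto\|u\|_4$ and $v\mapsto\|\Pi v\|_4$ are 1-Lipschitz. For large $K_1$, Gaussian concentration bounds the probabilities of the first two conditions defining $\mathcal A_\mu$ by $e^{-c\sqrt m}$ and $e^{-c\sqrt n}$. The first is negligible, and so is the second if $n\ge\log^3m$.

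If $n<\log^3m$, then (iii) and (10) force $\max_j|t_j|\le T$, and hence $\sum_jt_j^4\le Cn$. Since $\|\Pi V\|_4\le2\|t\|_4$, the second condition has negligible probability on $E$ when $K_1$ is large.

Now suppose the first two conditions fail and $|\mu+\bar V|>M_1$. In all three families,
$$\mathbb P(Y>\tfrac12\mid\eta)\le2e^\eta,\qquad\mathbb P(Y\le\tfrac12\mid\eta)\le Ce^{-c\eta}.\tag{11}$$
All but a fraction $2K_1/R^4$ of the cells have $|U_i|\le R$ and $|V_j-\bar V|\le R$. Choose $R$ large and then $M_1$ large. By (11), one of the two counts in (ii) then has conditional mean at most $c_0N/2$ given $(U,V)$. So (ii) has conditional probability at most $e^{-c_0N/6}$.

The left side of (9) is therefore negligible. It is also at most $Ce^{-c|\mu|}$, by (ii), (11) and Markov's inequality. The geometric mean of these two bounds gives (9).

**Taking the supremum.** Form a grid in $\Theta$ with mesh $m^{-4}$ in $\mu$, $m^{-5}$ in $\beta$ and $m^{-1}$ in each precision. Given $\theta$, choose a grid point $\theta'$ with $|\beta-\beta'|\le m^{-5}$ and with the precisions rounded down.

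For Poisson and logistic responses take $\mu-\mu'\in[m^{-4},2m^{-4}]$. Under (i), each observed linear predictor decreases by an amount in $[0,3m^{-4}]$, and $s\le Y_{ij}\le m$. For Gamma responses take $\mu'-\mu\in[m^{-4},2m^{-4}]$ and use $s\ge-\alpha$. In every case, on $E$,
$$e^{-\Phi(\theta,u,v)}\le Ce^{-\Phi(\theta',u,v)}\quad\text{for all }(u,v),\qquad\mathcal A_\mu(M_1+1)\subset\mathcal A_{\mu'}(M_1).$$
Finally,
$$\mathbb E_{\theta_0}\Big[\frac{\mathbf 1_E}{L(\theta_0)}\sum_{\theta'}\int_{\mathcal A_{\mu'}(M_1)}e^{-\Phi(\theta',u,v)}\,du\,dv\Big]=\sum_{\theta'}\mathbb P_{\theta'}\{E,\ (U,V)\in\mathcal A_{\mu'}(M_1)\}.$$
The grid has polynomially many points per unit interval of $\mu$, so this tends to zero by (9). ∎

### 5.3 Part (b)

Each $f(y\mid\cdot)$ is bounded. Under (ii), some factor of the conditional likelihood tends to zero as $\mu\to\infty$, and another does as $\mu\to-\infty$. By dominated convergence, $L(\theta)\to0$ as $|\mu|\to\infty$, uniformly in the other parameters. So a global maximizer $\hat\theta$ exists.

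Let $\hat P$ be the law with density proportional to $e^{-\Phi(\hat\theta,\cdot)}$. Since $L(\hat\theta)\ge L(\theta_0)$, Lemma 3 gives $\hat P\{\mathcal A_{\hat\mu}(M_1+1)\}=o_p(1)$.

Absorbing $\mu$ into $u$, or into $v$, before differentiating gives
$$0=\partial_\mu\log L(\hat\theta)=m\hat\lambda_u\int\bar u\,d\hat P=n\hat\lambda_v\int\bar v\,d\hat P .$$
By Brascamp–Lieb, $\bar u$ and $\bar v$ have $\hat P$-variance at most $1/(n\lambda_-)$. So both are at most $n^{-1/4}$ in absolute value with $\hat P$-probability $1-O(n^{-1/2})$.

Apply §5.1 with $M\ge M_1+2$ and $K\ge8(K_1+1)$. The last two paragraphs show that $\hat\theta\in\Theta_M$ with probability tending to one, and that $L^*(\hat\theta)/L(\hat\theta)=\hat P(\mathcal K)\to1$ in probability. Writing $\hat\theta=\theta_{\hat h}$,
$$\ell^*(\hat h)=\log\{L(\hat\theta)/L(\theta_0)\}+o_p(1)\ge\ell^*(h^*)+o_p(1).$$
By (8), $\hat h=h^*+o_p(1)$. It follows that $2\log\{L(\hat\theta)/L(\theta_0)\}=S^TI^{-1}S+o_p(1)\Rightarrow\chi^2_{p+3}$. ∎

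## 6. Proof of Theorem 2

We use the stochastic domination notation of random matrix theory. Write $x\prec y$, or $x=O_\prec(y)$, if $\mathbb P(|x|>m^\kappa y)=O(m^{-r})$ for all $\kappa,r>0$, uniformly in row and column indices. In statements about all vectors or all precisions, the exceptional event does not depend on them. A variable with all moments bounded is $\prec1$. Since $d\ge\sqrt m$, any negative power of $d$ absorbs the factors $m^\kappa$.

### 6.1 Preliminary estimates

Define
$$\Omega_i^u=d\,\mathbb E[w\mid U_i],\quad\Omega_j^v=D\,\mathbb E[w\mid V_j],\quad\xi_i=\frac{\sum_jZs}{\Omega_i^u},\quad\zeta_j=\frac{\sum_iZs}{\Omega_j^v}.$$
Let $F_{ij}=F(U_i,V_j,X_{ij},Y_{ij})$, $\varphi(U_i)$ and $\varphi(V_j)$ have all moments finite. Rosenthal's inequality, conditional on $U_i$ or on $V_j$, gives
$$\sum_jZF=d\,\mathbb E[F\mid U_i]+O_\prec(\sqrt d),\qquad\sum_iZF=D\,\mathbb E[F\mid V_j]+O_\prec(\sqrt D).\tag{12}$$
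Since $d\prec\Omega_i^u$ and $D\prec\Omega_j^v$, we get $\xi_i\prec d^{-1/2}$ and $\zeta_j\prec D^{-1/2}$. Given $(U,V)$, the $\xi_i$ are independent and centred, and so are the $\zeta_j$. Hence
$$\sum_i\varphi(U_i)\xi_i\prec\sqrt{m/d},\qquad\sum_j\varphi(V_j)\zeta_j\prec\sqrt{n/D}.\tag{13}$$
We also have
$$\sum_jZ_{ij}F_{ij}\zeta_j\prec1,\qquad\sum_iZ_{ij}F_{ij}\xi_i\prec D/d.\tag{14}$$
For the first bound, remove the term $Z_{ij}s_{ij}/\Omega_j^v$ from each $\zeta_j$. The removed terms contribute $O_\prec(d/D)$. Given $(U,V)$ and row $i$, the remaining terms are independent and centred, and they contribute $O_\prec(\sqrt{d/D})$. For the second bound, the corresponding contributions are $O_\prec(D/d)$ and $O_\prec(\sqrt{D/d})$.

For $x=(\gamma,a,b)$ put
$$\delta_{ij}(x)=X_{ij}\cdot\gamma+a_i+b_j,\qquad\|x\|^2=N|\gamma|^2+d|a|^2+D|b|^2 .$$
Uniformly in $x$,
$$\sum Z\delta(x)^2\prec\|x\|^2,\qquad\|x\|^2\prec\sum Zw\,\delta(x)^2+N\bar b^2.\tag{15}$$
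The first bound follows from (12). For the second, decrease $w_{ij}$ to $\min(w_{ij},1)\mathbf 1\{X_{ij}\in\bigcup_kO_k\}$, with the balls of Lemma 2. Each summand is then at most $C\|x\|^2/d$. Given $(U,V)$, the summands are independent, with means at least $\pi\kappa_0\{|\gamma|^2+(a_i+b_j)^2\}$. Here $\kappa_0=c\exp(-\max_i|U_i|-\max_j|V_j|)$, so $1/\kappa_0\prec1$. Also
$$\pi\sum(a_i+b_j)^2=d|\Pi a|^2+D|\Pi b|^2+N(\bar a+\bar b)^2.$$
The conditional mean of the whole form, including $N\bar b^2$, is thus at least $c\kappa_0\|x\|^2$. Split $N\bar b^2$ into $\lceil d\rceil$ equal summands and apply matrix Chernoff. The failure probability is at most $(m+n+p)e^{-c\kappa_0d}$, which proves (15).

### 6.2 Locating the optimum

Let the variational law $q$ have means $(u,v)$ and variances $r_i^u,r_j^v$. The GVA minimizes
$$\mathbb E_q\Phi-\tfrac12\sum_i\log r_i^u-\tfrac12\sum_j\log r_j^v .$$
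Transferring nonzero averages of $u$ and $v$ to $\mu$ strictly lowers this objective. So we may write
$$\beta=\beta_0+\gamma,\quad u=\Pi(U+a),\quad v=\Pi(V+b),\quad\mu=\mu_0+\bar U+\bar V+\bar a+\bar b .$$
The mean linear predictor is then $\eta_{ij}+\delta_{ij}(x)$. The representation is unchanged by $(a,b)\mapsto(a+t\mathbf 1,b-t\mathbf 1)$. Adding $N\bar b^2/2$ to the objective merely selects the representative with $\bar b=0$. Call the resulting function $\Psi$.

For fixed precisions, $\Psi$ is convex in $x$ and the standard deviations, because $-\log f$ is convex (an observation of Challis and Barber [16]). By (15) it is strictly convex. Let $s^q_{ij}$ and $w^q_{ij}$ be the expectations of $s$ and $w$ at $(Y_{ij},\eta_{ij}+\delta_{ij}+G)$, where $G\sim N(0,r_i^u+r_j^v)$.

Fix any precisions in $[\lambda_-,\lambda_+]$ and minimize $\Psi$ over the box
$$|\gamma|\le d^{-1/4},\qquad|a_i|\le1,\quad|b_j|\le1,\qquad 0<r_i^u,r_j^v\le1 .$$
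In the box, $|\delta_{ij}|\le3$ outside a negligible event. Since $|w'|\le w$, $w^q$ is then within constant factors of $w$.

We have $2\,\partial\Psi/\partial r_i^u=\lambda_u+\sum_jZw^q-1/r_i^u$, and similarly for columns. By (12), the minimizer satisfies
$$1/r_i^u=\lambda_u+\sum_jZw^q,\qquad1/r_j^v=\lambda_v+\sum_iZw^q,\qquad r_i^u\prec1/d,\quad r_j^v\prec1/D.\tag{16}$$

Keep these variances fixed. At $x=0$ we have $s^q=s+O_\prec(1/d)$. The row and column sums of $Zs$ are $O_\prec(\sqrt d)$ and $O_\prec(\sqrt D)$, and $\sum ZXs\prec\sqrt N$. So the derivative of $\Psi$ at $x=0$ in any direction $y$ is $O_\prec(\sqrt m\|y\|)$. By (15) and comparison with $x=0$, the minimizer satisfies
$$\|x\|\prec\sqrt m,\quad\text{that is,}\quad|\gamma|\prec d^{-1/2},\quad|a|\prec\sqrt{m/d},\quad|b|\prec\sqrt{n/d}.\tag{17}$$

Now set one coordinate $a_i$ of the minimizer to zero. At that point
$$\partial\Psi/\partial a_i\prec\sqrt d+d|\gamma|+\sqrt d\,|b|\prec\sqrt n .$$
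Throughout the box, $d\prec\partial^2\Psi/\partial a_i^2$. Hence $a_i\prec\sqrt n/d$. Similarly, at $b_j=0$,
$$\partial\Psi/\partial b_j\prec\sqrt D+D(|\gamma|+1/d+|\bar b|)+\sqrt D\,|a|\prec D\sqrt n/d,$$
and $D\prec\partial^2\Psi/\partial b_j^2$. Therefore
$$a_i,\ b_j,\ \delta_{ij}(x)\prec\sqrt n/d\le d^{-\epsilon/2}.\tag{18}$$

The minimizer is thus interior to the box, so it is the unique global minimizer for these precisions. The precisions range over a compact set, so the GVA estimator exists and satisfies (16)–(18). It has $\bar b=0$, and for every direction $y=(\gamma_y,a_y,b_y)$,
$$\sum Zs^q\,\delta(y)=\hat\lambda_u\,u\cdot a_y+\hat\lambda_v\,v\cdot b_y .\tag{19}$$

### 6.3 The intercept and the variances

Write $x=x^\circ+x^1$, with $x^\circ=(0,\xi,\zeta)$ and $x^1=(\gamma,a^1,b^1)$. Correspondingly write $\delta=\delta^\circ+\delta^1$. Taylor's theorem and (18) give
$$s^q=s-w\delta+O_\prec(\delta^2+1/d)=(s-w\delta^\circ)-w\delta^1+O_\prec(1/d+d^{-\epsilon/2}|\delta^1|).$$
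By (12) and (14), the row sums of $Z(s-w\delta^\circ)$ are $O_\prec(1)$ and its column sums are $O_\prec(D/d)$. By (12) and (13), $\sum ZX(s-w\delta^\circ)\prec\sqrt N+m\prec m$. Consequently
$$\sum Z(s-w\delta^\circ)\delta^1\prec m|\gamma|+\sqrt m\,|a^1|+(D/d)\sqrt n\,|b^1|\prec\sqrt{m/d}\,\|x^1\|.$$

Take $y=x^1$ in (19). The right side is $O_\prec(\sqrt{m/d}\,\|x^1\|)$. The average of $b^1$ is $-\bar\zeta$, and $N\bar\zeta^2\prec1$ by (13). So (15) yields
$$\|x^1\|^2\prec\sqrt{m/d}\,\|x^1\|+d^{-\epsilon/2}\|x^1\|^2+1 .$$
It follows that
$$\|x^1\|\prec\sqrt{m/d},\qquad|a^1|\prec\sqrt m/d,\qquad|b^1|\prec\sqrt n/d.\tag{20}$$

By (13) and (20), $\bar a\prec1/d$, $U\cdot a\prec m/d$ and $V\cdot b\prec n/d$. Together with (16) and (17), these bounds give
$$\hat\mu-\mu_0=\bar U+\bar V+O_\prec(1/d),$$
$$\frac{|u|^2+\sum_ir_i^u}m=\frac{|U|^2}m+O_\prec(1/d),\qquad\frac{|v|^2+\sum_jr_j^v}n=\frac{|V|^2}n+O_\prec(1/d).$$
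The last two left sides are the reciprocals of the unconstrained minimizers of $\Psi$ in $\lambda_u$ and $\lambda_v$. Those minimizers are therefore interior, and the left sides equal $\hat\sigma_u^2$ and $\hat\sigma_v^2$. Since $1/d\le d^{-\epsilon/2}m^{-1/2}$, three of the four expansions in (3) follow.

### 6.4 The slope

Put $\varrho=m/\sqrt d$. In (19), use the $p$ directions for which $\delta(y)$ is a coordinate of $\tilde X$. This gives
$$\sum Z\tilde Xs^q=-\hat\lambda_u\sum_iA(U_i)u_i-\hat\lambda_v\sum_jB(V_j)v_j .$$
We have $|u-U|\prec\sqrt{m/d}$ and $|v-V|\prec\sqrt{n/d}$, and both estimated precisions are within $O_\prec(d^{-1/2})$ of the truth. Hence
$$\sum Z\tilde Xs^q=-\sum_i\frac{U_iA(U_i)}{\sigma_u^2}-\sum_j\frac{V_jB(V_j)}{\sigma_v^2}+O_\prec(\varrho).\tag{21}$$
On the left, expand one order further:
$$s^q=s-w\delta-\tfrac12w'(\delta^2+r_i^u+r_j^v)+O_\prec(|\delta|^3+d^{-3/2}).$$
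By (18) and (20), the remainders sum to $O_\prec(Nd^{-3/2}+\|x^1\|^2)=O_\prec(\varrho)$.

**The linear term.** Let $T_i^u=\sum_jZw\tilde X$ and $T_j^v=\sum_iZw\tilde X$. By (1) and (12), $T_i^u\prec\sqrt d$ and $T_j^v\prec\sqrt D$. By (20), $\sum_ia_i^1T_i^u+\sum_jb_j^1T_j^v\prec\varrho$.

Given $(U,V)$, the products $\xi_iT_i^u$ are independent, and they are centred by the last part of (1). Their moments are bounded, so their sum is $O_\prec(\sqrt m)$. Similarly $\sum_j\zeta_jT_j^v\prec\sqrt n$. Thus
$$\sum Zw\tilde X\delta=\Big(\sum Zw\tilde XX^T\Big)\gamma+O_\prec(\varrho).$$

**The quadratic term.** Replacing $\delta^2$ by $(\xi_i+\zeta_j)^2$ costs $O_\prec(\sqrt m\,\|x^1\|)=O_\prec(\varrho)$. The cross term $\sum_i\xi_i\sum_jZw'\tilde X\zeta_j$ is $O_\prec(\varrho)$ by (14). By (2) and (12),
$$\sum Zw'\tilde X(\delta^2+r_i^u+r_j^v)=\sum_iA'(U_i)\Omega_i^u(\xi_i^2+r_i^u)+\sum_jB'(V_j)\Omega_j^v(\zeta_j^2+r_j^v)+O_\prec(\varrho).$$
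Given $(U,V)$, the variables $\Omega_i^u\xi_i^2$ are independent, with means
$$\pi\sum_j\mathbb E[w\mid U_i,V_j]\big/\Omega_i^u=1+O_\prec(n^{-1/2}).$$
Replacing them by $1$ costs $O_\prec(m/\sqrt n+\sqrt m)=O_\prec(\varrho)$. Next, $w^q-w\prec|\delta|+d^{-1/2}$, so (12), (16) and (17) give
$$\sum_i|\Omega_i^ur_i^u-1|\prec d^{-1}\Big\{m\sqrt d+\sum Z(|\delta|+d^{-1/2})\Big\}\prec\varrho .$$
The corresponding column errors are $O_\prec(n/\sqrt m+\sqrt n)$ and $O_\prec\{(n\sqrt D+m\sqrt d)/D\}$. Both are $O_\prec(\varrho)$. Therefore
$$\tfrac12\sum Zw'\tilde X(\delta^2+r_i^u+r_j^v)=\sum_iA'(U_i)+\sum_jB'(V_j)+O_\prec(\varrho).$$

**Conclusion.** Substituting both terms into (21) gives
$$\Big(\sum Zw\tilde XX^T\Big)\gamma=\sqrt NS_\beta+\sum_i\Big\{\frac{U_iA(U_i)}{\sigma_u^2}-A'(U_i)\Big\}+\sum_j\Big\{\frac{V_jB(V_j)}{\sigma_v^2}-B'(V_j)\Big\}+O_\prec(\varrho).$$
The terms in braces are centred, by Gaussian integration by parts, so their sums are $O_\prec(\sqrt m)=O_\prec(\varrho)$. By (1), $N^{-1}\sum Zw\tilde XX^T\to J$ in probability. Finally, $\varrho/\sqrt N=\sqrt m/d\le d^{-\epsilon/2}$. Hence $\sqrt N\gamma=J^{-1}S_\beta+o_p(1)$, which completes (3). ∎

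## References

1. L. Xu, N. Reid and D. Kong. Gaussian variational approximation with composite likelihood for crossed random effect models. arXiv:2310.12485; *Statistica Sinica*, doi:10.5705/ss.202024.0346.
2. J. Jiang. The subset argument and consistency of MLE in GLMM: answer to an open problem and beyond. *Ann. Statist.* 41 (2013), 177–195.
3. J. Jiang. Asymptotic distribution of maximum likelihood estimator in generalized linear mixed models with crossed random effects. *Ann. Statist.* 53 (2025), 1298–1318.
4. Z. Lyu, S. A. Sisson and A. H. Welsh. Increasing dimension asymptotics for two-way crossed mixed effect models. *Ann. Statist.* 52 (2024), 2956–2978.
5. Z. Gao, H. Mo and Z. Lyu. Asymptotic theory for restricted maximum likelihood estimators in generalized linear mixed models. arXiv:2609.13862.
6. P. Hall, T. Pham, M. P. Wand and S. S. J. Wang. Asymptotic normality and valid inference for Gaussian variational approximation. *Ann. Statist.* 39 (2011), 2502–2532.
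7. R. Bellio, S. Ghosh, A. B. Owen and C. Varin. Consistent and scalable composite likelihood estimation of probit models with crossed random effects. arXiv:2308.15681.
8. I. Fernández-Val and M. Weidner. Individual and time effects in nonlinear panel models with large $N$, $T$. *J. Econometrics* 192 (2016).
9. L. Lovász and S. Vempala. The geometry of logconcave functions and sampling algorithms. *Random Structures Algorithms* 30 (2007).
10. A. W. van der Vaart. *Asymptotic Statistics*. Cambridge University Press, 1998.
11. H. J. Brascamp and E. H. Lieb. On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems. *J. Funct. Anal.* 22 (1976).
12. A. Prékopa. On logarithmic concave measures and functions. *Acta Sci. Math. (Szeged)* 34 (1973).
13. D. Pollard. Asymptotics for least absolute deviation regression estimators. *Econometric Theory* 7 (1991).
14. J. A. Tropp. User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* 12 (2012).
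15. L. Le Cam and G. L. Yang. On the preservation of local asymptotic normality under information loss. *Ann. Statist.* 16 (1988).
16. E. Challis and D. Barber. Gaussian Kullback–Leibler approximate inference. *J. Mach. Learn. Res.* 14 (2013).
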